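\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\tF}{\tilde F}
\newcommand{\tH}{\tilde H}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Liv\v sic regularity without uniform bounds]{Liv\v sic regularity for random dynamics without uniform bounds}
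\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study measurable solutions $H$ of the equation $F=H\circ\tau-H$ over a random dynamical system. Backes, Dragi\v cevi\'c and Hafouta showed that $H$ is as regular as $F$ when the transfer operators and their complex perturbations have a uniform spectral gap and $F$ has uniformly bounded norm. We prove two stronger results. For integrable $F$ no spectral assumption is needed: over a fiberwise exact system, $H$ is integrable on the fibers if and only if the natural series of iterates of the transfer operators converges, and then $H$ is its sum up to fiberwise constants. For $F$ whose norm is merely tempered, a non-uniform spectral gap suffices. The second result covers cocycles that expand only on average. It also covers invertible maps with transfer operators acting on anisotropic spaces, a case raised by Morris. An example over the tripling map shows that neither integrability nor temperedness can be dropped, and that the corresponding moment conditions are sharp.
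\end{abstract}

\maketitle

\section{Introduction}

Let $T$ preserve a probability measure on a space $X$. A function $F\colon X\to\bbR$ is a \emph{coboundary} if the \emph{cohomological equation}
\[
F=H\circ T-H
\]
has a measurable solution $H$, called a \emph{transfer function}. Coboundaries are the degenerate case of most limit theorems, and they obstruct the ergodicity of group extensions. The transfer functions that arise in such problems are usually known only to be measurable, so one wants to show that they are automatically regular.

Liv\v sic \cite{Liv} proved this for H\"older observables over hyperbolic systems. Versions for piecewise expanding and non-uniformly expanding maps can be found in \cite{BHN,Gou06,NP,PY}. Morris \cite{Morris} gave an abstract version for non-invertible maps. It assumes essentially that $1$ is a simple isolated eigenvalue of the transfer operator on a space of integrable functions on which $F$ is a multiplier. He posed the problem of extending it to invertible maps by means of anisotropic Banach spaces.

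The closest work to ours is that of Backes, Dragi\v cevi\'c and Hafouta \cite{BDH}. They consider a skew product $\tau(\om,x)=(\sigma\om,T_\om x)$ and the equation
\begin{equation}\label{coh}
F=H\circ\tau-H .
\end{equation}
Their main result for random systems, \cite[Theorem 2.4]{BDH}, states that $H(\om,\cdot)$ has bounded variation and is given by a series of iterates of the transfer operators. It assumes that the norms of $F(\om,\cdot)$ are bounded uniformly in $\om$, and that the invariant densities are uniformly bounded below. It also assumes that the twisted transfer operators admit an analytic Ruelle--Perron--Frobenius (RPF) triplet with uniform exponential convergence. The proof shows that the asymptotic variance of $F$ vanishes.

That route is not available without uniformity. For the cocycles of Buzzi \cite{Buzzi}, which expand only on average, the asymptotic variance may fail to exist even when the observable does not depend on $\om$ \cite[Appendix A]{DHS}. The limit theorems of \cite{DS,DHS}, and their characterization of zero variance by coboundaries of bounded variation, therefore require the observable to be scaled down by a non-explicit random variable. The results of \cite{Haf} use moment conditions and mixing of $\sigma$ instead.

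We show that Liv\v sic regularity needs none of these restrictions.
\begin{itemize}
\item Theorem \ref{T1} treats integrable $F$. It involves no Banach space, no rate of mixing and no lower bound on densities. The series only has to converge in $L^1$ on almost every fiber, with no control of its dependence on $\om$. For fiberwise exact systems, convergence in probability is necessary and sufficient for $H$ to be integrable on the fibers. This contains \cite[Theorem 2.4]{BDH} and applies to systems with summable polynomial decay of correlations.
\item Theorem \ref{T2} treats $F$ whose norm is only tempered, over cocycles with a non-uniform spectral gap. It applies to cocycles that expand on average (Corollary \ref{Cbv}). The maps may also be invertible, with transfer operators acting on distributions (Corollary \ref{Can}). This gives the extension asked for by Morris, for random as well as deterministic systems, under a spectral gap (his own spectral hypothesis is slightly weaker).
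\item One might hope that regularity on each fiber is enough, with no condition at all on the dependence on $\om$. Theorem \ref{T3} shows that this is false. In Theorem \ref{T1}, $L^1$ cannot be replaced by $\bigcap_{p<1}L^p$. In Corollary \ref{Cbv}, a first moment of the logarithm of the norm of $F$ suffices, while a weak first moment does not.
\end{itemize}
The sequential results of \cite{BDH} are not strengthened here; see Remark \ref{Rseq}.

\subsection{Outline of the proof}
Theorem \ref{T1} starts, as does \cite{BDH}, from Gordin's decomposition \cite{Gordin} of $F$ into a coboundary and a reverse martingale difference $M$. We must show that $M=0$. When $M$ is integrable on the total space, this is a form of the uniqueness theorem of Samek and Voln\'y \cite{SV} (see also \cite{Morita}), and we do not claim that case as new. Here $M$ is integrable only on each fiber, and Theorem \ref{T3} shows that such an $M$ can be a nonzero coboundary up to fiberwise constants. We use a strictly convex Lipschitz function to measure the size of $M$ on each fiber. We then show that this measurement is cohomologous over $\sigma$ to an integrable function of mean zero.

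Theorem \ref{T2} uses twisted operators and the functions $e^{itH}$, as in \cite{Morris,BDH}, but no perturbed eigenvalues and no asymptotic variance. We estimate the covariance between the exponentials $e^{itS}$ of the Birkhoff sums $S$ over $[-n,0)$ and over $[0,n)$. A related comparison of blocks appears in \cite{Gou10}. By inducing on the base, as in \cite{Kifer,Haf}, we show that this covariance is $O(t^2)$ uniformly in $n$. For a coboundary it is asymptotically comparable to $1-|\int e^{itH}|^2$. Hence $H$ has finite variance on almost every fiber, and then it is easily identified with the series.

\section{Integrable observables}

\subsection{Setting}\label{Sset}
Let $\sigma$ be an invertible ergodic measure-preserving transformation of a probability space $(\Om,\mathcal F,\bbP)$, and let $X$ be a standard Borel space. We are given maps $T_\om\colon X\to X$, jointly measurable in $(\om,x)$, and a measurable family of probability measures $\mu_\om$ with $(T_\om)_*\mu_\om=\mu_{\sigma\om}$. The skew product $\tau$ preserves $d\mu=d\mu_\om\,d\bbP(\om)$. Fibers $X_\om\subset X$ that depend on $\om$ are included by letting $\mu_\om$ be carried by $X_\om$.

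The transfer operator $L_\om\colon L^1(\mu_\om)\to L^1(\mu_{\sigma\om})$ is defined by
\[
\int (L_\om\varphi)\,\psi\,d\mu_{\sigma\om}=\int\varphi\,(\psi\circ T_\om)\,d\mu_\om,\qquad \psi\in L^\infty(\mu_{\sigma\om}).
\]
It contracts every $L^p$ norm and $L_\om1=1$. Put $L^{(n)}_\om=L_{\sigma^{n-1}\om}\cdots L_\om$, and define $T_\om^{(n)}$ in the same way. For a function $f$ on $\Om\times X$ write $f_\om=f(\om,\cdot)$. We call $f$ \emph{fiberwise integrable} if it is measurable and $f_\om\in L^1(\mu_\om)$ for a.e.\ $\om$. In that case we set
\[
\tilde f_\om=f_\om-\int f_\om\,d\mu_\om .
\]
For fiberwise integrable $f$ and bounded measurable $g$, let
\[
\Cov_n(f,g)(\om)=\int\tilde f_\om\cdot\big(g_{\sigma^n\om}\circ T_\om^{(n)}\big)\,d\mu_\om .
\]

\begin{definition}
The system is \emph{fiberwise mixing} if $\Cov_n(f,g)\to0$ in probability for all bounded measurable $f,g$. It is \emph{fiberwise exact} if, for a.e.\ $\om$, we have $\|L_\om^{(n)}\varphi\|_{L^1(\mu_{\sigma^n\om})}\to0$ for every $\varphi\in L^1(\mu_\om)$ of mean zero.
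\end{definition}

Fiberwise exactness implies fiberwise mixing. By truncation, fiberwise mixing extends to all fiberwise integrable $f$.

Throughout, $F$ is real-valued and fiberwise integrable. We consider the series
\begin{equation}\label{series}
\sum_{n=1}^\infty L^{(n)}_{\sigma^{-n}\om}\tF_{\sigma^{-n}\om}
\end{equation}
and denote its $n$-th partial sum by $\chi^{(n)}_\om$. We say that it \emph{converges in probability} to a fiberwise integrable $\chi$ if $\|\chi^{(n)}_\om-\chi_\om\|_{L^1(\mu_\om)}\to0$ in probability. This holds in particular if \eqref{series} converges in $L^1(\mu_\om)$ for a.e.\ $\om$. The series is the formal solution of the \emph{Poisson equation}
\begin{equation}\label{poisson}
\chi_{\sigma\om}-L_\om\chi_\om=L_\om\tF_\om .
\end{equation}
If a fiberwise integrable $H$ solves \eqref{coh}, then $\tF=\tH\circ\tau-\tH$. So $\tH$ solves \eqref{poisson}, and telescoping gives
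\begin{equation}\label{tele}
\chi_\om^{(n)}=\tH_\om-L^{(n)}_{\sigma^{-n}\om}\tH_{\sigma^{-n}\om}.
\end{equation}

\subsection{Statement of the first main result}

\begin{theorem}\label{T1}
Assume that $\tF\in L^1(\mu)$, and let $H\colon\Om\times X\to\bbR$ be a measurable function that solves \eqref{coh} $\mu$-a.e.
\begin{enumerate}
\item Every real fiberwise integrable solution $\chi$ of \eqref{poisson} satisfies $\tF=\chi\circ\tau-\chi$. If the system is fiberwise mixing, then $H_\om-\chi_\om$ is $\mu_\om$-a.e.\ constant for a.e.\ $\om$.
\item If the system is fiberwise mixing and \eqref{series} converges in probability, then $H$ is fiberwise integrable and
\begin{equation}\label{formula}
H_\om=\int H_\om\,d\mu_\om+\sum_{n=1}^\infty L^{(n)}_{\sigma^{-n}\om}\tF_{\sigma^{-n}\om}.
\end{equation}
\item Conversely, if the system is fiberwise exact and $H$ is fiberwise integrable, then \eqref{series} converges in probability.
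\end{enumerate}
\end{theorem}

\begin{corollary}\label{C1}
Let the system be fiberwise mixing, let $\tF\in L^1(\mu)$, and let $H$ be a measurable solution of \eqref{coh}.
\begin{enumerate}
\item Suppose that for a.e.\ $\om$ the series \eqref{series} converges in a Banach space $\cB_\om$ that is continuously embedded in $L^1(\mu_\om)$. Then $\tH_\om\in\cB_\om$, and \eqref{formula} holds in $\cB_\om$.
\item If $\sum_{n\ge1}\int\|L_\om^{(n)}\tF_\om\|_{L^1(\mu_{\sigma^n\om})}\,d\bbP(\om)<\infty$, then $\tH\in L^1(\mu)$ and \eqref{formula} holds.
\end{enumerate}
\end{corollary}

In both cases \eqref{series} converges in $L^1(\mu_\om)$ for a.e.\ $\om$, so the corollary follows from Theorem \ref{T1}(2).

\begin{remark}
In the setting of \cite[Theorem 2.4]{BDH}, $F$ is bounded and $\mu_\om=v_\om m_\om$. The transfer operators $\cL_\om$ relative to the reference measures $m_\om$ satisfy $\cL_\om(\varphi v_\om)=v_{\sigma\om}L_\om\varphi$. The RPF hypothesis at the single parameter $\theta=0$ gives fiberwise exactness. It also gives exponential convergence of \eqref{series} in the variation norm, uniformly in $\om$. Corollary \ref{C1} therefore yields that theorem, and its hypotheses for $\theta\neq0$ are unnecessary. (The series in \cite{BDH} is written as starting at $n=0$. By \eqref{tele} it should start at $n=1$.)
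\end{remark}

\begin{remark}
Consider random Liverani--Saussol--Vaienti maps with parameters at most $\alpha<1/2$, with their absolutely continuous equivariant measures \cite{DGS}. The loss of memory estimates of \cite{AHNTV,NTV} give
\[
\|L_\om^{(n)}\tF_\om\|_{L^1}\le C\|F_\om\|_{C^1}\,n^{1-1/\alpha}(\log n)^{1/\alpha},\qquad n\ge2 .
\]
Hence Corollary \ref{C1}(2) applies when $\int\|F_\om\|_{C^1}\,d\bbP<\infty$. Proposition \ref{Psum} shows that summability of the rate is the exact threshold for a general statement of this kind.
\end{remark}

\subsection{Proof of Theorem \ref{T1}}
We need the following classical fact.

\begin{lemma}\label{Lcob}
Let $S$ preserve a probability measure and let $u$ be a real measurable function. If the negative part of $u-u\circ S$ is integrable, then $u-u\circ S$ is integrable and has integral zero.
\end{lemma}

\begin{proof}
Let $u_N=\max(-N,\min(u,N))$. The function $u_N-u_N\circ S$ has integral zero, lies between $0$ and $u-u\circ S$, and converges to $u-u\circ S$. Fatou's lemma gives integrability, and dominated convergence gives the rest.
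\end{proof}

Let $\chi$ be as in (1), and put
\[
K=H-\chi,\qquad M=\tF+\chi-\chi\circ\tau .
\]
Then $M$ is fiberwise integrable and $L_\om M_\om=0$ by \eqref{poisson}. Moreover,
\begin{equation}\label{KM}
K\circ\tau-K=M+c(\om),\qquad\text{where } c(\om)=\int F_\om\,d\mu_\om .
\end{equation}

\begin{lemma}\label{LM}
We have $M=0$ $\mu$-a.e.
\end{lemma}

\begin{proof}
We remove $c(\om)$ by passing to pairs of points. The map $\hat\tau(\om,x,y)=(\sigma\om,T_\om x,T_\om y)$ preserves $d\hat\mu=d\hat\mu_\om\,d\bbP(\om)$, where $\hat\mu_\om=\mu_\om\times\mu_\om$. Write $\hat f(\om,x,y)=f(\om,x)-f(\om,y)$. Then
\[
\hat H\circ\hat\tau-\hat H=\hat F\in L^1(\hat\mu),\qquad \hat K\circ\hat\tau-\hat K=\hat M .
\]
The function $\Phi(s)=\sqrt{1+s^2}$ is strictly convex and $1$-Lipschitz. Define
\[
\Delta_H=\Phi(\hat H)-\Phi(\hat H\circ\hat\tau),\qquad \Delta_K=\Phi(\hat K)-\Phi(\hat K\circ\hat\tau).
\]
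We have $|\Delta_H|\le|\hat F|$ and $|\Delta_K|\le|\hat M|$. So the integrals $g_H(\om)$ and $g_K(\om)$ of these functions with respect to $\hat\mu_\om$ are finite for a.e.\ $\om$. By Lemma \ref{Lcob} applied to $\hat\tau$, the function $g_H$ is integrable and $\int g_H\,d\bbP=0$.

By strict convexity,
\[
\Delta_K\ge-\Phi'(\hat K\circ\hat\tau)\,\hat M,
\]
with equality only where $\hat M=0$. On the fiber over $\om$, the factor $\Phi'(\hat K\circ\hat\tau)$ is a bounded function of $(T_\om x,T_\om y)$. Since $L_\om M_\om=0$, Fubini's theorem shows that the right-hand side has $\hat\mu_\om$-integral zero. Thus $g_K(\om)\ge0$, with equality only if $\hat M_\om=0$ $\hat\mu_\om$-a.e.

Finally, $|\Phi(\hat K)-\Phi(\hat H)|\le|\hat\chi|$. Hence
\[
b(\om)=\int\big(\Phi(\hat K_\om)-\Phi(\hat H_\om)\big)\,d\hat\mu_\om
\]
is finite for a.e.\ $\om$, and
\[
b-b\circ\sigma=g_K-g_H\ge-g_H .
\]
Lemma \ref{Lcob} applied to $\sigma$ gives $\int g_K\,d\bbP=\int g_H\,d\bbP=0$. Therefore $g_K=0$ a.e., and $M_\om$ is a.e.\ constant. This constant is zero because $L_\om M_\om=0$.
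\end{proof}

This proves the first assertion of (1). Now assume fiberwise mixing, and let $\zeta_t(\om)=\int e^{itK_\om}d\mu_\om$. By \eqref{KM} and Lemma \ref{LM}, the function $K\circ\tau^n-K$ depends only on $\om$. Hence
\[
1=\Big|\int e^{-itK_\om}\cdot e^{itK_{\sigma^n\om}}\circ T^{(n)}_\om\,d\mu_\om\Big|
\le|\zeta_t(\om)|+|\Cov_n(e^{-itK},e^{itK})(\om)| .
\]
Letting $n\to\infty$, we find that for a.e.\ $\om$ we have $|\zeta_t(\om)|=1$ for all rational $t$, and so for all real $t$. Thus $K_\om$ is a.e.\ constant, which completes (1).

For (2), pass to the limit in the identity $\chi^{(n+1)}_{\sigma\om}=L_\om(\tF_\om+\chi_\om^{(n)})$. This shows that the sum $\chi$ of the series solves \eqref{poisson}. Since $\chi_\om$ has mean zero, (1) gives \eqref{formula}.

For (3), the $L^1(\mu_\om)$ norm of the last term in \eqref{tele} has the same distribution as $\|L^{(n)}_\om\tH_\om\|_{L^1(\mu_{\sigma^n\om})}$. The latter tends to zero a.e. \qed

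\section{Tempered observables}

\subsection{Setting}
We keep the notation of Section \ref{Sset}, but no longer assume that $\tF\in L^1(\mu)$. The maps $T_\om$ may be invertible. A measurable function $A\colon\Om\to[1,\infty)$ is \emph{tempered} if $\log A(\sigma^k\om)=o(|k|)$ as $k\to\pm\infty$ for a.e.\ $\om$. This holds whenever $\log A\in L^1(\bbP)$.

For a.e.\ $\om$, let $\cD_\om\subset L^1(\mu_\om)$ be a complex linear subspace with a norm $\|\cdot\|_\om$ such that $|\int\varphi\,d\mu_\om|\le\|\varphi\|_\om$. Let $\cB_\om$ be its completion. The norm need not dominate the $L^1$ norm, so $\cB_\om$ may be a space of distributions. We call $\psi\in L^\infty(\mu_\om)$ a \emph{test function} if $\varphi\mapsto\int\varphi\psi\,d\mu_\om$ is continuous on $\cD_\om$. The value of the extended functional at $h\in\cB_\om$ is written $h(\psi)$.

For $t\in\bbR$ put
\[
L_\om^t\varphi=L_\om(e^{it\tF_\om}\varphi),\qquad L_\om^{t,(n)}=L^t_{\sigma^{n-1}\om}\cdots L^t_\om .
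\]
For a function $a$ on $\Om$, write $a_n(\om)=\prod_{k=0}^{n-1}a(\sigma^k\om)$.

\begin{definition}\label{Dadm}
The pair $(L,F)$ is \emph{admissible} if there are a measurable $a\ge1$ with $\log a\in L^1(\bbP)$, a tempered $A$, and measurable functions $\rho_n$ tending to $0$ a.e., with the following properties. For a.e.\ $\om$, all $n\ge1$, all $|t|\le1$ and all $\varphi\in\cD_\om$:
\begin{itemize}
\item[(A1)] the functions $1$ and $\tF_\om$ belong to $\cD_\om$ and have norm at most $A(\om)$; moreover $L_\om^t\varphi\in\cD_{\sigma\om}$ and $\|L_\om\varphi\|_{\sigma\om}\le a(\om)\|\varphi\|_\om$;
\item[(A2)] $\|L^{(n)}_\om\varphi\|_{\sigma^n\om}\le\rho_n(\om)\|\varphi\|_\om$ if $\int\varphi\,d\mu_\om=0$;
\item[(A3)] $\|L_\om^{t,(n)}\varphi-L_\om^{(n)}\varphi\|_{\sigma^n\om}\le|t|\,a_n(\om)\max_{0\le k<n}A(\sigma^k\om)\,\|\varphi\|_\om$.
\end{itemize}
\end{definition}

\begin{remark}
Condition (A2) is the non-uniform spectral gap, and no rate is prescribed in it. Condition (A3) involves no contraction. It is a form of the Leibniz rule, and in Section \ref{Sapp} we derive it from temperedness of the norm of $F$. It also follows by telescoping, with $4a$ in place of $a$, from the one-step bound $\|L_\om^t-L_\om\|\le|t|a(\om)$. For a single map, that bound holds as soon as $F$ is a bounded multiplier of a Banach space on which the transfer operator is bounded.
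\end{remark}

\subsection{Statement of the second main result}

\begin{theorem}\label{T2}
Let the system be fiberwise mixing, let $(L,F)$ be admissible, and let $H\colon\Om\times X\to\bbR$ be a measurable function that solves \eqref{coh} $\mu$-a.e. Then for a.e.\ $\om$:
\begin{enumerate}
\item $H_\om\in L^2(\mu_\om)$;
\item the series \eqref{series} converges absolutely in $\cB_\om$, and its sum $\chi_\om$ satisfies $\|\chi_{\sigma^k\om}\|_{\sigma^k\om}\le e^{o(|k|)}$ as $k\to\pm\infty$;
\item $\chi_\om(\psi)=\int\tH_\om\psi\,d\mu_\om$ for every test function $\psi$.
\end{enumerate}
\end{theorem}

Thus $H_\om$ belongs to $\cB_\om$, and \eqref{formula} holds there, whenever the elements of $\cB_\om$ are determined by their action on test functions.

\subsection{Proof of Theorem \ref{T2}}
Norms are taken on the fiber where the function lives, and $\av\varphi$ denotes the integral of $\varphi$ over that fiber. Put $\Pi\varphi=\varphi-\av\varphi$. For fixed $\om$ and integers $p<q$, write
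\[
L^t_{p,q}=L^{t,(q-p)}_{\sigma^p\om},\qquad L_{p,q}=L^0_{p,q}.
\]
By duality,
\begin{equation}\label{char}
\av{L^t_{p,q}1}=\int\exp\Big(it\sum_{k=p}^{q-1}\tF_{\sigma^k\om}\circ T^{(k-p)}_{\sigma^p\om}\Big)\,d\mu_{\sigma^p\om},
\qquad\text{so}\quad|\av{L^t_{p,q}1}|\le1 .
\end{equation}
The covariance mentioned in the introduction is
\begin{equation}\label{Gamma}
\Gamma_n(\om,t)=\av{L^t_{-n,n}1}-\av{L^t_{-n,0}1}\av{L^t_{0,n}1}
=\av{L^t_{0,n}\Pi L^t_{-n,0}1}.
\end{equation}

We begin by inducing. For an integer $R\ge1$, let $\Om_R$ be the set of $\om$ such that
\[
A(\sigma^k\om)\le Re^{|k|}\ \text{ for all }k\in\bbZ,\qquad \rho_n(\om)\le\tfrac12\ \text{ for all }n\ge R .
\]
These sets increase to a set of full measure. It therefore suffices to prove the next two lemmas for a.e.\ $\om\in\Om_R$, for each fixed $R$ with $\bbP(\Om_R)>0$.

Let $r(\om)\ge R$ be the time of the $R$-th return to $\Om_R$, and let $S\om=\sigma^{r(\om)}\om$. The map $S$ is invertible and preserves the restriction of $\bbP$ to $\Om_R$. It need not be ergodic. Kac's formula gives
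\[
\int_{\Om_R}\sum_{k=0}^{r(\om)-1}f(\sigma^k\om)\,d\bbP(\om)=R\int f\,d\bbP\qquad\text{for } f\ge0 .
\]
Hence both $r$ and $\log G$ are integrable on $\Om_R$, where
\[
G(\om)=R^2e^{2r(\om)}a_{r(\om)}(\om).
\]
The point of this construction is that $\log A$, which may not be integrable, is bounded along an excursion by $\log R+r$, which is.

Fix a typical $\om\in\Om_R$. Define $N_0=0$ and $N_{j+1}=N_j+r(S^j\om)$ for $j\in\bbZ$, and put $G_j=G(S^j\om)$. By Birkhoff's theorem, as $j\to\pm\infty$,
\begin{equation}\label{birk}
N_j/j\to\kappa=\kappa(\om)\in[1,\infty),\qquad\log G_j=o(|j|).
\end{equation}
For $N_j\le p<q\le N_{j+1}$ and $|t|\le1$, conditions (A1) and (A3) give
\begin{equation}\label{block}
\|L_{p,q}\|\le G_j,\qquad\|L^t_{p,q}-L_{p,q}\|\le|t|G_j,\qquad\|(L^t_{p,q}-L_{p,q})1\|\le|t|G_j .
\end{equation}
Write $P_j^t=L^t_{N_j,N_{j+1}}$ and $P_j=P_j^0$. By (A2), $P_j$ has norm at most $1/2$ on functions of mean zero. At each time $N_j$ we have $\|1\|\le R$, so $\|\Pi\|\le1+R$ at these times.

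\begin{lemma}\label{Lser}
Assertion (2) of Theorem \ref{T2} holds.
\end{lemma}

\begin{proof}
For $p\in\bbZ$, define $j(p)$ by $N_{j(p)}\le p<N_{j(p)+1}$. Split the time interval from $p$ to $q$ into complete blocks and at most two incomplete ones. This shows that on functions of mean zero the norm of $L_{p,q}$ is at most
\[
2\,G_{j(p)}\,G_{j(q)}\,2^{-(j(q)-j(p))} .
\]
By \eqref{birk}, $j(p)=p/\kappa+o(|p|)$. Since $A$ is tempered, for every $\delta>0$ there is $C_\delta(\om)$ such that
\[
\|L_{p,q}\tF_{\sigma^p\om}\|\le C_\delta(\om)\,e^{\delta(|p|+|q|)}\,2^{-(q-p)/\kappa}\qquad\text{for all }p<q .
\]
For $\delta<(\log2)/\kappa$, the sum over $p<q$ is at most $C_\delta'(\om)e^{2\delta|q|}$.
\end{proof}

\begin{lemma}\label{Lcov}
For a.e.\ $\om$ there are $t_0(\om)>0$ and $C(\om)<\infty$ such that
\[
\sup_{n\ge1}|\Gamma_n(\om,t)|\le C(\om)\,t^2\qquad\text{for }|t|\le t_0(\om).
\]
\end{lemma}

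\begin{proof}
Let $\theta_t=\frac12+(1+R)|t|G$. As $t\downarrow0$, the conditional expectation of $\log\theta_t$ on the $S$-invariant sets decreases a.e.\ to $-\log2$. So for a.e.\ $\om\in\Om_R$ there is $t_0\in\{1,\frac12,\frac13,\dots\}$ for which the forward and backward Birkhoff averages of $\log\theta_{t_0}$ have a negative limit. Put $\vartheta_j=\theta_{t_0}(S^j\om)$. By \eqref{birk}, the sums
\[
C^-=\sum_{j<0}G_j\prod_{j<i<0}\vartheta_i,\qquad C^+=\sum_{j\ge0}G_j\prod_{0\le i<j}\vartheta_i
\]
are finite. Let $|t|\le t_0$ and $n\ge1$. If $\av\varphi=0$, then $\Pi P_j^t\varphi=P_j\varphi+\Pi(P_j^t-P_j)\varphi$ and $\av{P^t_j\varphi}=\av{(P_j^t-P_j)\varphi}$. Hence \eqref{block} gives
\begin{equation}\label{contr}
\|\Pi P^t_j\varphi\|\le\vartheta_j\|\varphi\|,\qquad|\av{P_j^t\varphi}|\le|t|G_j\|\varphi\|\qquad\text{when }\av\varphi=0 .
\end{equation}

\emph{The past.} Choose $J\ge1$ with $N_{-J}\le-n<N_{-J+1}$. For $-J<j\le0$, put
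\[
u_j=L^t_{-n,N_j}1,\qquad w_j=\Pi u_j .
\]
Since $L_{p,q}1=1$ and $\Pi1=0$, \eqref{block} gives $\|w_{-J+1}\|\le(1+R)|t|G_{-J}$. For $-J<j<0$ we have
\[
w_{j+1}=\Pi P_j^tw_j+\av{u_j}\,\Pi(P_j^t-P_j)1 .
\]
By \eqref{char}, $|\av{u_j}|\le1$. Therefore $\|w_{j+1}\|\le\vartheta_j\|w_j\|+(1+R)|t|G_j$, and iteration yields
\begin{equation}\label{past}
\|w_0\|\le(1+R)\,C^-|t| .
\end{equation}

\emph{The future.} Choose $J'\ge0$ with $N_{J'}<n\le N_{J'+1}$. For $0\le j\le J'$, put $\ell_j(\varphi)=\av{L^t_{N_j,n}\varphi}$. Let $x_j$ be the norm of $\ell_j$ on the functions of mean zero in $\cD_{S^j\om}$. Since $\av{L_{N_{J'},n}\varphi}=\av\varphi$, \eqref{block} gives $x_{J'}\le|t|G_{J'}$. For $j<J'$ we have
\[
\ell_j(\varphi)=\ell_{j+1}(\Pi P_j^t\varphi)+\av{P_j^t\varphi}\,\ell_{j+1}(1),
\]
and $|\ell_{j+1}(1)|\le1$ by \eqref{char}. So \eqref{contr} gives $x_j\le\vartheta_jx_{j+1}+|t|G_j$, and iteration yields
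\begin{equation}\label{future}
x_0\le C^+|t| .
\end{equation}

By \eqref{Gamma}, $\Gamma_n(\om,t)=\ell_0(w_0)$, and $w_0$ has mean zero. The lemma follows from \eqref{past} and \eqref{future}, with $C(\om)=(1+R)C^-C^+$.
\end{proof}

Up to this point we have used neither mixing nor the cohomological equation.

\begin{lemma}\label{LL2}
We have $H_\om\in L^2(\mu_\om)$ for a.e.\ $\om$.
\end{lemma}

\begin{proof}
Fix $t$ and let $z_k=z_k(\om,t)=\int e^{itH_{\sigma^k\om}}d\mu_{\sigma^k\om}$. We have $\tF=H\circ\tau-H-c$, with $c$ as in \eqref{KM}. So \eqref{char} becomes
\[
\av{L^t_{p,q}1}=e^{-it\sum_{k=p}^{q-1}c(\sigma^k\om)}\Big(\overline{z_p}\,z_q+\Cov_{q-p}(e^{-itH},e^{itH})(\sigma^p\om)\Big).
\]
The two terms in the first expression for $\Gamma_n$ in \eqref{Gamma} carry the same phase factor. Fiberwise mixing and the invariance of $\bbP$ now give
\[
|\Gamma_n(\cdot,t)|-|z_{-n}|\,|z_n|\,(1-|z_0|^2)\longrightarrow0\qquad\text{in probability.}
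\]
Choose a subsequence along which the convergence holds a.e.

Let $\varepsilon(t)=\bbP(|z_0|<\frac12)$. For each $n$, the event that both $|z_{-n}|\ge\frac12$ and $|z_n|\ge\frac12$ has probability at least $1-2\varepsilon(t)$. So with probability at least $1-2\varepsilon(t)$ it occurs for infinitely many $n$ in our subsequence. Thus the inequality
\begin{equation}\label{ineq}
1-|z_0(\om,t)|^2\le4\sup_n|\Gamma_n(\om,t)|
\end{equation}
holds with probability at least $1-2\varepsilon(t)$.

Since $H$ is finite a.e., $\varepsilon(t)\to0$ as $t\to0$. Hence for a.e.\ $\om$ the inequality \eqref{ineq} holds for infinitely many $t\in\{1,\frac12,\frac13,\dots\}$. For all sufficiently small such $t$, Lemma \ref{Lcov} gives
\[
\iint\frac{1-\cos\big(t(H_\om(x)-H_\om(y))\big)}{t^2}\,d\mu_\om(x)\,d\mu_\om(y)=\frac{1-|z_0(\om,t)|^2}{t^2}\le4C(\om).
\]
By Fatou's lemma, $\iint(H_\om(x)-H_\om(y))^2\,d\mu_\om(x)\,d\mu_\om(y)\le8C(\om)$. Fubini's theorem then gives $H_\om\in L^2(\mu_\om)$.
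\end{proof}

It remains to prove (3). By Lemma \ref{LL2}, the identity \eqref{tele} holds. Let
\[
\eta_{n,\om}=L^{(n)}_{\sigma^{-n}\om}\tH_{\sigma^{-n}\om}.
\]
Since $X$ is standard Borel, there is a countable family of bounded functions $\psi_i$ on $X$ that is dense in every $L^2(\mu_\om)$. By fiberwise mixing,
\[
\int\eta_{n,\om}\psi_i\,d\mu_\om=\Cov_n(H,\psi_i)(\sigma^{-n}\om)\longrightarrow0\qquad\text{in probability.}
\]
Choose a subsequence along which this holds a.e.\ for all $i$.

The norm $\|\eta_{n,\om}\|_{L^2(\mu_\om)}$ is at most $\|\tH_{\sigma^{-n}\om}\|_{L^2(\mu_{\sigma^{-n}\om})}$. This is a finite random variable whose distribution does not depend on $n$. So for a.e.\ $\om$ it is bounded along a further subsequence, which may depend on $\om$. Along that subsequence, $\eta_{n,\om}\to0$ weakly in $L^2(\mu_\om)$.

Now integrate \eqref{tele} against a test function $\psi$ and let $n\to\infty$ along this subsequence. The left-hand side tends to $\chi_\om(\psi)$ by Lemma \ref{Lser}, and the right-hand side tends to $\int\tH_\om\psi\,d\mu_\om$. This completes the proof of Theorem \ref{T2}. \qed

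\begin{remark}\label{Rseq}
Theorem \ref{T2} has no analogue for arbitrary sequences of invertible maps. On a two-sided full shift $T$, the bounded nonconstant functions $H_j(x)=x_{-1-j}$ satisfy $H_{j+1}\circ T-H_j=0$ for all $j\ge0$. In particular, the uniform $L^p$ bound on $H_j$ that appears as one of the alternative hypotheses in \cite[Theorem 4.3]{BDH} is not sufficient for the conclusion stated there.
\end{remark}

\section{Applications to expanding and hyperbolic maps}\label{Sapp}

In this section $a\ge1$ denotes a measurable function with $\log a\in L^1(\bbP)$. The $\rho_n$ are measurable functions tending to $0$ a.e.

\subsection{Maps that expand on average}
Suppose that the maps $T_\om$ are nonsingular with respect to probability measures $m_\om$, with transfer operators $\cL_\om$, and that $\mu_\om=v_\om m_\om$. Let $BV_\om$ be a Banach space that is dense in $L^1(m_\om)$, with norm $\|g\|=\|g\|_{L^1(m_\om)}+\var_\om(g)$ for a seminorm $\var_\om$. We assume that $\var_\om(1)=0$ and that, for some constant $C_0\ge1$,
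\begin{gather*}
\|g\|_\infty\le C_0\|g\|,\qquad\var_\om(gh)\le\|g\|_\infty\var_\om(h)+\|h\|_\infty\var_\om(g),\\
\var_\om(e^{ig})\le C_0\var_\om(g)\quad\text{for real }g .
\end{gather*}
These properties hold for the notions of variation used in \cite{DS,DHS}. Examples are the classical variation and the H\"older and quasi-H\"older seminorms.

\begin{corollary}\label{Cbv}
Suppose that $\cL_\om\colon BV_\om\to BV_{\sigma\om}$ has norm at most $a(\om)$, and that $\|\cL^{(n)}_\om g\|\le\rho_n(\om)\|g\|$ whenever $\int g\,dm_\om=0$. Suppose that $v_\om,\tF_\om\in BV_\om$, with norms bounded by a tempered function. Then every measurable solution $H$ of \eqref{coh} satisfies, for a.e.\ $\om$,
\[
v_\om\tH_\om=\sum_{n=1}^\infty\cL^{(n)}_{\sigma^{-n}\om}\big(v_{\sigma^{-n}\om}\tF_{\sigma^{-n}\om}\big)\quad\text{in }BV_\om ,
\]
and the norm of $v_\om\tH_\om$ grows subexponentially along orbits of $\sigma$. In particular, $H_\om\in BV_\om$ whenever $1/v_\om\in BV_\om$.
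\end{corollary}

\begin{proof}
Take $\cD_\om=\{\varphi\in L^1(\mu_\om):\varphi v_\om\in BV_\om\}$ with $\|\varphi\|_\om=\|\varphi v_\om\|$. This space is complete, and every bounded function is a test function. Conditions (A1) and (A2) follow from the hypotheses and the product rule. The system is fiberwise exact, because $BV_\om$ gives a dense subspace of $L^1(\mu_\om)$ that is contained in $\cD_\om$.

To check (A3), fix $n$ and $|t|\le1$. Put $f_k=\tF_{\sigma^k\om}$ and $B=1+\max_{0\le k<n}\|f_k\|$. For $g\in BV_\om$, let $g_0=g$ and $g_{k+1}=\cL_{\sigma^k\om}(e^{itf_k}g_k)$. By positivity, $|g_k|\le\|g\|_\infty\cL_\om^{(k)}1$, so
\[
\|g_k\|_\infty\le C_0^2\,a_k(\om)\|g\| .
\]
The product rule gives $\|e^{itf_k}g_k\|\le\|g_k\|+C_0B\|g_k\|_\infty$ for $k<n$. By induction,
\[
\|g_k\|\le a_k(\om)(1+kC_0^3B)\|g\| .
\]
The product rule also gives $\|(e^{itf_k}-1)g_k\|\le2C_0^2|t|B\|g_k\|$. Therefore
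\[
\|g_n-\cL_\om^{(n)}g\|=\Big\|\sum_{k=0}^{n-1}\cL^{(n-k)}_{\sigma^k\om}\big((e^{itf_k}-1)g_k\big)\Big\|\le2C_0^5\,|t|\,n^2B^2\,a_n(\om)\|g\| .
\]
Since $n^2\le4^n$, this is (A3) with $4a$ in place of $a$, and with $A$ a constant multiple of the square of the given tempered bound. Now apply Theorem \ref{T2}.
\end{proof}

The hypotheses on the dynamics are known to hold for the \emph{good} cocycles of \cite{DS,DHS}, whose study goes back to \cite{Buzzi}. For these cocycles $\log^+\|\cL_\om\|$ is integrable, $\|v_\om\|$ is tempered and $\operatorname{ess\,inf}v_\om>0$, so that $1/v_\om$ has bounded variation. Moreover one can take $\rho_n(\om)=D(\om)e^{-\lambda n}$ with $\lambda>0$ and $D$ tempered. They include covering Lasota--Yorke cocycles and multidimensional piecewise affine cocycles that expand on average; see \cite[Section 2]{DHS} for the precise conditions. For all of them, $H_\om$ has bounded variation as soon as $\log^+\|\tF_\om\|$ is integrable. No scaling condition on $F$ and no mixing of $\sigma$ is required.

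\subsection{Anisotropic spaces}
Let $X$ be a compact smooth manifold, let $s\ge1$ be an integer, and let the maps $T_\om$ be of class $C^s$. They may be diffeomorphisms. Let $\cB$ be a complex Banach space that is continuously embedded in the dual of $C^s(X)$ and satisfies $\|gh\|_\cB\le C\|g\|_{C^s}\|h\|_\cB$. Write $\cL_\om$ for the push-forward of distributions by $T_\om$.

\begin{corollary}\label{Can}
Suppose that $\cL_\om$ acts on $\cB$ with norm at most $a(\om)$, and that $\|g\circ T_\om\|_{C^s}\le a(\om)\|g\|_{C^s}$. Suppose that $\|\cL_\om^{(n)}h\|_\cB\le\rho_n(\om)\|h\|_\cB$ whenever $h(1)=0$. Finally, suppose that $\mu_\om\in\cB$ and $\tF_\om\in C^s(X)$, with norms bounded by a tempered function $A$. Then every measurable solution $H$ of \eqref{coh} satisfies, for a.e.\ $\om$,
\[
H_\om\in L^2(\mu_\om),\qquad\tH_\om\mu_\om=\sum_{n=1}^\infty\cL^{(n)}_{\sigma^{-n}\om}\big(\tF_{\sigma^{-n}\om}\,\mu_{\sigma^{-n}\om}\big)\in\cB ,
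\]
and $\|\tH_\om\mu_\om\|_\cB$ grows subexponentially along orbits of $\sigma$.
\end{corollary}

\begin{proof}
Rescale the norm so that $|h(1)|\le\|h\|_\cB$. Take $\cD_\om=\{\varphi\in L^1(\mu_\om):\varphi\mu_\om\in\cB\}$ with $\|\varphi\|_\om=\|\varphi\mu_\om\|_\cB$. Then $\cB_\om$ is identified with a closed subspace of $\cB$, and every $C^s$ function is a test function. Conditions (A1) and (A2) hold after enlarging $A$.

For $f,g\in C^s(X)$ we have $|\Cov_n(f,g)(\om)|\le C_{f,g}\,\rho_n(\om)A(\om)\to0$. Finite sums of products $b(\om)f(x)$, with $b$ bounded and $f\in C^s(X)$, are dense in $L^2(\mu)$. Also $\int|\Cov_n(f,g)|\,d\bbP\le\|f\|_{L^2(\mu)}\|g\|_{L^2(\mu)}$ for all bounded $f,g$. So the system is fiberwise mixing.

To check (A3), let $g=\sum_{k=0}^{n-1}\tF_{\sigma^k\om}\circ T^{(k)}_\om$. Then
\[
L_\om^{t,(n)}\varphi-L_\om^{(n)}\varphi=L_\om^{(n)}\big((e^{itg}-1)\varphi\big),\qquad\|g\|_{C^s}\le n\,a_n(\om)\max_{0\le k<n}A(\sigma^k\om).
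\]
Since $g$ is real, $\|e^{itg}-1\|_{C^s}\le C'|t|(1+\|g\|_{C^s})^s$ for $|t|\le1$. This gives (A3), with $a$ replaced by $2^sa^{s+1}$ and $A$ by a constant multiple of $A^{s+1}$. Now apply Theorem \ref{T2}.
\end{proof}

The hypotheses on the dynamics hold, for instance, for the random perturbations of a smooth mixing Anosov diffeomorphism studied in \cite{DFGV}, on the spaces of Gou\"ezel and Liverani \cite{GL}. When $\Om$ is a single point, the conclusion $H\mu\in\cB$ is the counterpart of Morris's conclusion that $H$ times the invariant density lies in the given Banach space. We make no claim about pointwise regularity beyond what membership of $\cB$ implies.

\section{Sharpness of the assumptions}

In the next example the dynamics is not random at all, and $F$ is a step function on every fiber. Only the dependence of $F$ on $\om$ is at fault.

\begin{theorem}\label{T3}
Let $\sigma$ be the dyadic odometer, let $T_\om x=Tx=3x\bmod1$ on $[0,1)$, and let $\mu_\om$ be Lebesgue measure. There are measurable functions $F$ and $H$ satisfying \eqref{coh} such that:
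\begin{enumerate}
\item each $F_\om$ is a step function and $L_\om\tF_\om=0$, so that every term of \eqref{series} vanishes;
\item $F,\tF\in L^p(\mu)$ for every $0<p<1$;
\item $\bbP(\log\|F_\om\|_{BV}>u)=O(1/u)$ as $u\to\infty$;
\item $H_\om\notin L^1(\mu_\om)$ for a.e.\ $\om$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Om$ be the group of $2$-adic integers with Haar measure, and let $\sigma\om=\om+1$. We discard the null set $\bbZ$. Let $\nu(\om)$ be the $2$-adic valuation, so that $\bbP(\nu=k)=2^{-k-1}$.

If $\nu(\om)=k$, let $d(\om)$ be the least positive integer $d$ with $\nu(\om-d)=k+1$. Thus $d(\om)=2^k$ if $2^{-k}\om\equiv3\pmod4$, and $d(\om)=3\cdot2^k$ otherwise. It follows that the equation $d(\om+j)=j$ has no solution $j\ge1$ if $\nu(\om)=0$. If $\nu(\om)=k\ge1$, its solutions are exactly $j=2^{k-1}$ and $j=3\cdot2^{k-1}$, and both satisfy $\nu(\om+j)=k-1$.

Let $\xi=3\cdot1_{[0,1/3)}$. Define $Z$ and $Y(\om,x)=\xi(x)Z(\om,x)$ by induction on $k=\nu(\om)$:
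\[
Z=1\quad\text{if }k=0,\qquad Z=Y\circ\tau^{2^{k-1}}+Y\circ\tau^{3\cdot2^{k-1}}\quad\text{if }k\ge1 .
\]
When $\nu(\om)=k$, the function $Z_\om$ is a sum of $2^k$ terms. Each term is a product of $k$ factors $\xi\circ T^i$ with distinct indices $1\le i<3\cdot2^k$. These factors are independent, so for $0<p<1$,
\begin{equation}\label{Z}
0\le Z_\om\le6^k,\qquad\mu_\om(Z_\om\ne0)\le(2/3)^k,\qquad\int Z_\om^p\,d\mu_\om\le2^k3^{k(p-1)} .
\end{equation}

Put
\[
H(\om,x)=\sum_{j\ge0}1_{\{j<d(\om+j)\}}\,Y(\tau^j(\om,x)).
\]
For each $k$, at most two indices $j\ge0$ satisfy both $\nu(\om+j)=k$ and $j<d(\om+j)$. Indeed, such indices lie in $[0,3\cdot2^k)$ and are congruent modulo $2^{k+1}$. By \eqref{Z} and the Borel--Cantelli lemma, the sum has finitely many nonzero terms $\mu$-a.e. Shifting the index gives
\[
F:=H\circ\tau-H=\sum_{j\ge1}1_{\{j=d(\om+j)\}}\,Y\circ\tau^j-Y=(1-\xi)Z-1_{\{\nu=0\}} .
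\]

The function $Z_\om$ depends on $x$ only through $Tx$, and $L_\om(1-\xi)=0$. Hence $\tF=(1-\xi)Z$ and $L_\om\tF_\om=0$, which is (1). By \eqref{Z}, $\int Z^p\,d\mu\le\sum_k3^{k(p-1)}<\infty$, which gives (2). If $\nu(\om)=k$, then $F_\om$ depends only on the first $3\cdot2^k$ ternary digits and is bounded by $2\cdot6^k+1$. So $\log\|F_\om\|_{BV}\le C2^{\nu(\om)}$, and (3) follows.

The set of $\om$ with $H_\om\in L^1(\mu_\om)$ is $\sigma$-invariant, because each $F_\om$ is bounded. If it had positive measure, it would have full measure. Then $h(\om)=\int H_\om\,d\mu_\om$ would satisfy $h-h\circ\sigma=1_{\{\nu=0\}}$, contradicting Lemma \ref{Lcob}. This proves (4).
\end{proof}

The tripling map is exact and has a spectral gap on $BV$. So this example satisfies every hypothesis of Theorem \ref{T1}(2) except $\tF\in L^1(\mu)$. It also satisfies every hypothesis of Corollary \ref{Cbv} except temperedness of $\|\tF_\om\|$.

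Finally, the summability in Corollary \ref{C1}(2) cannot be weakened, even for a single map and a bounded observable.

\begin{proposition}\label{Psum}
Let $(\gamma_n)_{n\ge1}$ decrease to $0$, with $\sum_n\gamma_n=\infty$. There are an exact probability-preserving map $T$, with transfer operator $L$, and a measurable $H\notin L^1$ such that $F=H\circ T-H$ satisfies $|F|\le1$ and $\|L^nF\|_{L^1}=O(\gamma_n)$.
\end{proposition}

\begin{proof}
Choose a probability vector $(p_k)_{k\ge1}$ with $p_1>0$ and with $kp_k$ proportional to $\gamma_k-\gamma_{k+1}$ for $k\ge2$. Then
\[
\sum_{k>n}kp_k=O(\gamma_n),\qquad\sum_kk^2p_k=\infty .
\]
Consider the Markov chain on the states $(k,l,\epsilon)$ with $p_k>0$, $0\le l<k$ and $\epsilon=\pm1$. It increases $l$ by one while $l<k-1$. From $l=k-1$ it jumps to $(k',0,\epsilon')$ with probability $p_{k'}/2$. The chain is irreducible, aperiodic and positive recurrent, and its stationary weights are proportional to $p_k$. So its one-sided shift $T$ is exact.

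Let $H=\epsilon\min(l,k-l)$, evaluated at the state at time zero. Then $H\notin L^1$, because $\sum_k k^2p_k=\infty$. The function
\[
F=H\circ T-H=\epsilon\big(\min(l+1,k-l-1)-\min(l,k-l)\big)
\]
depends only on that state and is bounded by $1$.

The function $L^nF$ is the conditional expectation of the value of $F$ at time $-n$, given the state at time zero. It vanishes on $\{l<n\}$, because the signs of earlier excursions are symmetric and independent of everything else. The set $\{l\ge n\}$ has measure $O(\sum_{k>n}kp_k)=O(\gamma_n)$, which proves the claim.
\end{proof}

\end{document}
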